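\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[super]{cite}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{\bf Completeness of the algebraic Bethe ansatz for the homogeneous
supersymmetric $t-J$ model with reflecting boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the nested algebraic Bethe ansatz in the FFB grading is
complete for the homogeneous supersymmetric $t-J$ chain with a chemical
potential at one end and a spin-dependent field at the other. For every
length $L$, and for boundary parameters outside an algebraic curve, the
Bethe ansatz equations have exactly $3^L$ solutions with finite, distinct
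and non-singular roots. The corresponding Bethe vectors form a basis,
without any regularization.
\end{abstract}

\section{Introduction}
The $t-J$ model is a standard description of strongly correlated electrons
in a doped antiferromagnet.\cite{AZR} In one dimension it is solvable at
the supersymmetric point $J=2t$. The open chain studied here has $t=1$ and
the Hamiltonian
\begin{align}
H={}&\sum_{j=1}^{L-1}\Big\{-{\cal P}\sum_\sigma
(c^\dagger_{j,\sigma}c_{j+1,\sigma}+H.c.){\cal P}
+2\big({\bf S}_j{\bf S}_{j+1}-\tfrac14n_jn_{j+1}\big)
+n_j+n_{j+1}-1\Big\}\nonumber\\
&+\frac{1-n_1}{s-1}+\frac{n_{L,\uparrow}}{r},\label{H}
\end{align}
where ${\cal P}$ forbids double occupancy and $r,s$ are boundary
parameters. Essler and Korepin\cite{EK} treated the periodic chain by the
graded quantum inverse scattering method. Following Sklyanin,\cite{Sk} open
chains were solved by Gonz\'alez-Ruiz\cite{GR} and Essler.\cite{Es} Fan,
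Hou and Shi\cite{FHS} carried out the graded algebraic Bethe ansatz for the
four transfer matrices made from two types of diagonal K matrices. Later
work reached higher rank\cite{BR} and non-diagonal
boundaries.\cite{Ga,Zh,Sun}

These constructions do not show that the Bethe vectors are non-zero, or
that they give all the states. For the $t-J$ chain the states have been
counted under the string hypothesis\cite{FK,Es} and checked numerically at
small sizes.\cite{Sun} The rigorous results on isotropic chains that we
know of are of two kinds. The first kind relies on generic inhomogeneities
or a generic twist,\cite{TV,SoV} and (\ref{H}) has neither. The second
kind replaces the Bethe ansatz equations by Wronskian relations between
polynomials. In this way Mukhin, Tarasov and Varchenko\cite{MTV} settled
the homogeneous periodic XXX chain, and Chernyak, Leurent and
Volin\cite{CLV} the closed $gl(m|n)$ chains. Wronskian relations are also
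known for the open XXX chain.\cite{Ne} But they allow repeated and singular
roots, for which the original equations and vectors break down. Such
solutions do occur in some chains,\cite{AV} so a Wronskian count does not
decide whether the original ansatz is complete.

In this paper we prove that it is complete for the two transfer matrices of
Ref.~\citen{FHS} whose K matrices are of different types. They give
(\ref{H}) and its mirror image. The chain is homogeneous, its length and
filling are arbitrary, and only $r$ and $s$ are generic. The main step is
to exclude repeated and singular roots, and the idea is as follows. The
roots are algebraic functions of a boundary parameter. We show, mainly from
Hermiticity, that two roots at a fixed distance cannot go to infinity
together. Such roots have no poles, so they are constant, and constant
roots are ruled out at special values of the parameter.

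Section II fixes the notation and recalls the Bethe ansatz. In section III
we derive functional relations and count their solutions with multiplicity.
Section IV shows that the Bethe vectors do not vanish. In section V we
exclude the exceptional solutions and obtain the completeness theorem.
Section VI contains a summary and the remaining questions.

\section{Description of the model}
The states $e_1,e_2,e_3$ of a site are spin up, spin down and the hole.
Their parities are $\epsilon_1=\epsilon_2=1$, $\epsilon_3=0$. Tensor
products are graded, and $\Pi$ is the graded permutation. We put
$\lambda=iu$ in Ref.~\citen{FHS} and drop scalar factors, so that
$R(u)=u+\Pi$. Define
\begin{gather}
T(u)=R_{0L}(u-\theta_L)\cdots R_{01}(u-\theta_1),\qquad
\hat T(u)=R_{01}(u+\theta_1)\cdots R_{0L}(u+\theta_L),\nonumber\\
\cT(u)=T(u)K(u)\hat T(u),\qquad t(u)=\str_0K^+(u)\cT(u),\qquad
\phi(u)=\prod_{n=1}^L(u^2-\theta_n^2).
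\end{gather}
The inhomogeneities $\theta_n$ are only a tool. The final result concerns
$\theta_n=0$, that is $\phi=u^{2L}$. The matrices
$K=\diag(k_1,k_2,k_3)$ and $K^+=\diag(k_1^+,k_2^+,k_3^+)$ are

Case (a):
\begin{equation}
K=\diag(s-1+u,\,s-1+u,\,s-1-u),\quad K^+=\diag(r-u,\,r-1+u,\,r-1+u),
\end{equation}

Case (b):
\begin{equation}
K=\diag(r-u,\,r+u,\,r+u),\qquad K^+=\diag(s+u,\,s+u,\,s+1-u).
\end{equation}
These are the pairs $\{K^+_{II},K_I\}$ and $\{K^+_I,K_{II}\}$ of
Ref.~\citen{FHS}. The operators $t(u)$ commute, and $\cT$ obeys the
reflection equation
\begin{equation}
R_{12}(u-v)\cT_1(u)R_{12}(u+v)\cT_2(v)
=\cT_2(v)R_{12}(u+v)\cT_1(u)R_{12}(u-v).\label{RE}
\end{equation}
For the homogeneous chain $t(0)=r(1-s)$. Up to a constant, $-t'(0)/2t(0)$
is (\ref{H}) in case (a) and its mirror image in case (b). We will use two
further properties. The operator $t(u)$ has degree at most one in each of
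$r$ and $s$. For $\theta_n=0$ and real $u,r,s$ it is Hermitian, because
then $\hat T=T^\dagger$.

Let $\sigma,\rho\in\{1,2\}$, and write ${\cal A}_{\sigma\rho}$,
${\cal B}_\sigma$, $\cC_\sigma$, ${\cal D}$ for the entries
$\cT_{\sigma\rho}$, $\cT_{\sigma3}$, $\cT_{3\sigma}$, $\cT_{33}$. On the
vacuum $|0\rangle=e_3^{\otimes L}$ we have
\begin{gather}
{\cal B}_\sigma(u)|0\rangle=0,\qquad
{\cal D}(u)|0\rangle=k_3(u)\phi(u+1)|0\rangle,\nonumber\\
\Big({\cal A}_{\sigma\rho}(u)-\frac{\delta_{\sigma\rho}}{2u+1}{\cal D}(u)
\Big)|0\rangle
=\delta_{\sigma\rho}\frac{2u}{2u+1}\kappa_\sigma(u)\phi(u)|0\rangle.
\label{vac}
\end{gather}
Here $(\kappa_1,\kappa_2)$ is $(u+s,u+s)$ in case (a) and $(r-1-u,r+u)$ in
case (b).

We fix the sector with $N$ electrons, $M$ of which have spin up. Its
dimension is
\begin{equation}
d=\frac{L!}{M!\,(N-M)!\,(L-N)!}.
\end{equation}
The charge roots $\mu_j$ and the spin roots $w_a$ are collected in
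\begin{equation}
Q(u)=\prod_{j=1}^N(u-\mu_j)(u+\mu_j+1),\qquad
q(u)=\prod_{a=1}^M(u^2-w_a^2).
\end{equation}
In both cases the Bethe ansatz equations are
\begin{gather}
\frac{s-1-\mu_j}{s+\mu_j}\,\frac{\phi(\mu_j+1)}{\phi(\mu_j)}
=\frac{q(\mu_j+1)}{q(\mu_j)},\qquad j=1,\dots,N,\label{B1}\\
\frac{r-w_a}{r+w_a}\,\frac{Q(w_a)}{Q(w_a-1)}
=\prod_{b\ne a}\frac{(w_a+1)^2-w_b^2}{(w_a-1)^2-w_b^2},
\qquad a=1,\dots,M.\label{B2}
\end{gather}
Solutions with the same $Q$ and $q$ are identified. We call $(Q,q)$
{\em admissible} if, as polynomials in $u$,
\begin{itemize}
\item[(i)] $Q$ has simple zeros and is coprime to
$Q(u+1)\,q(u)\,\phi(u)\,(u+r)(u+s)$;
\item[(ii)] $q$ has simple zeros and is coprime to $q(u+1)\,(u+r)$.
\end{itemize}
The roots and their reflections $-1-\mu_j$, $-w_a$ are then all distinct,
and no factor in (\ref{B1}) or (\ref{B2}) vanishes.

For the nesting let $R^{(1)}(u)=u-P$, where $P$ is the ordinary permutation
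on $\mathbb C^2\otimes\mathbb C^2$. Let $K^{(1)}=1$ in case (a) and
$K^{(1)}=\diag(\kappa_1,\kappa_2)$ in case (b). Denote by $\cC^{(1)}(u)$
the $(2,1)$ entry of
\begin{equation}
R^{(1)}_{01}(u+\mu_1+1)\cdots R^{(1)}_{0N}(u+\mu_N+1)\,K^{(1)}(u)\,
R^{(1)}_{0N}(u-\mu_N)\cdots R^{(1)}_{01}(u-\mu_1).
\end{equation}
The Bethe vector is
\begin{equation}
\Psi=\cC_{\sigma_1}(\mu_1)\cdots\cC_{\sigma_N}(\mu_N)|0\rangle
F^{\sigma_1\cdots\sigma_N},\qquad
F=\cC^{(1)}(w_1)\cdots\cC^{(1)}(w_M)\,e_2^{\otimes N}.\label{Psi}
\end{equation}
We use the result of Ref.~\citen{FHS} in the following
form.\footnote{In the preprint version of Ref.~\citen{FHS} the two products
over second-level roots are interchanged in the nested eigenvalue and in
the nested equations. Our formulae have the order dictated by the
commutation relations given there.}
{\em For an admissible solution of} (\ref{B1}), (\ref{B2}) {\em one has
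$t(u)\Psi=\Lambda(u)\Psi$, where}
\begin{gather}
a_+(u)\Lambda(u)=-(u+r)(u+1-s)\phi(u+1)a_-(u)-(u+s)\phi(u)\tau(u),
\label{TQ}\\
q(u)\tau(u)=(r+u)a_-(u)q(u+1)+(r-u)a_+(u)q(u-1),\label{tq}\\
a_+(u)=(2u+1)Q(u),\qquad a_-(u)=(2u-1)Q(u-1).\nonumber
\end{gather}
The derivation uses only (\ref{RE}) and (\ref{vac}). It therefore holds for
any solution of (\ref{RE}) which has a vector with the properties
(\ref{vac}). Equations (\ref{B2}) say that $\tau$ has no poles.

\section{Functional relations for the supersymmetric $t-J$ model with
reflecting boundary conditions}
The relations of this section are boundary versions of the bosonic and
fermionic dualities.\cite{PS,Ne} The counting by weights follows
Refs.~\citen{MTV,CLV}. From now on we assume
\begin{equation}
r-s\notin\{0,-1,\dots,-L\},\qquad\mbox{and put}\quad m=L-N+M,\quad
c=r-s+m.\label{nr}
\end{equation}
A polynomial is called symmetric if it is invariant under $u\to-1-u$, that
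is, if it is a polynomial in $y=u(u+1)$. For even polynomials $f,g$ put
\begin{equation}
W(f,g)=\frac{(u+r)f(u+1)g(u)+(u+1-r)f(u)g(u+1)}{2u+1}.
\end{equation}
This is a symmetric polynomial with the same leading term as $fg$.

Let $Y\cong\mathbb C^L$ be the space of triples $(q,p,h)$ of monic even
polynomials of degrees $2M$, $2(N-M)$, $2(L-N)$. For a point of $Y$ we
define symmetric polynomials $Q,S,U$, with $\deg S\le2m$, by
\begin{gather}
Q=W(q,p),\label{W}\\
(u+r)(u-s)S(u)-(u-r)(u+s)S(-u)=2cu\,q(u)h(u),\label{S}\\
(u-s)U(u)+(u+s)U(-u)=2cu\,p(u)h(u).\label{U}
\end{gather}
The left sides of (\ref{S}) and (\ref{U}) send $y^k$ to odd polynomials
with leading terms $2(r-s+k)u^{2k+1}$ and $2u^{2k+1}$. So $S$ and $U$ exist
and are unique, $S$ is monic of degree $2m$, and $U$ has degree $2(L-M)$.

Put $\Phi=(u+r)pS-qU$. Relations (\ref{S}) and (\ref{U}) give
$(u-s)\Phi(u)+(u+s)\Phi(-u)=0$. Thus $(u-s)\Phi$ is even, and hence
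divisible by $u^2-s^2$. It follows that
\begin{equation}
(u+s)\phi(u)=(u+r)p(u)S(u)-q(u)U(u)\label{phi}
\end{equation}
defines a monic even polynomial $\phi$ of degree $2L$. We denote the map
$(q,p,h)\mapsto\phi$ by $\pi:Y\to\mathbb C^L$.

Eliminating $U$ between (\ref{phi}) at $u$ and at $-1-u$, we find
\begin{equation}
(u+s)\phi(u)q(u+1)+(u+1-s)\phi(u+1)q(u)=(2u+1)Q(u)S(u).\label{QS}
\end{equation}
We also have
\begin{equation}
(u+r)S(u)U(-u)+(u-r)S(-u)U(u)=2cu\,\phi(u)h(u).\label{SU}
\end{equation}
To see this, multiply by $u+s$ and remove $S(-u)$ and $U(-u)$ by (\ref{S})
and (\ref{U}). Now define $\tau$ and $\Lambda$ on $Y$ by (\ref{tq}) and
(\ref{TQ}). Substituting (\ref{W}), (\ref{QS}) and (\ref{phi}), we see that
both are polynomials:
\begin{align}
\tau(u)&=(u+r)(u+r-1)q(u+1)p(u-1)-(u-r)(u+1-r)q(u-1)p(u+1),\\
\Lambda(u)&=-(u+r)(u+r-1)p(u-1)S(u)-(u-r)q(u-1)U(u).\label{Lam}
\end{align}
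Two special values will be important:
\begin{equation}
q(r)U(-r)=(r-s)\phi(r),\qquad c\,h(s)Q(-s)=(r-s)\phi(s-1).\label{bd}
\end{equation}
The first is (\ref{phi}) at $u=-r$. For the second it is enough to take
$s\ne0,\frac12$. At $u=-s$, relations (\ref{S}) and (\ref{U}) give
$(r-s)S(-s)=cq(s)h(s)$ and $U(-s)=cp(s)h(s)$. We insert these in
(\ref{phi}) at $u=s-1$ and use (\ref{W}).

\medskip
Next we compare $Y$ with the Bethe ansatz equations. An admissible point of
$Y$ solves them, by (\ref{QS}) and because $\tau$ is a polynomial.

Conversely, take an admissible solution. For fixed $q$, equations
(\ref{B2}) are $M$ linear conditions on $Q$. They involve its values at the
$2M$ distinct points $y=w_a(w_a\pm1)$, so they are independent on symmetric
polynomials of degree at most $2D$ when $D$ is large. Their solution space
has dimension $D+1-M$. It contains $W(q,f)$ for every even $f$ of degree at
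most $2(D-M)$, so it consists of these polynomials. This gives a unique $p$
with $Q=W(q,p)$. It is coprime to $q$, since $(2u+1)Q$ is.

By (\ref{B1}), relation (\ref{QS}) defines a monic symmetric $S$. From
(\ref{W}) and (\ref{QS}),
\begin{align*}
&(2u+1)Q\,[(u+r)pS-(u+s)\phi]\\
&\qquad=q\,[(u+r)(u+1-s)\phi(u+1)p(u)-(u+s)(u+1-r)\phi(u)p(u+1)].
\end{align*}
The last bracket changes sign under $u\to-1-u$ and is divisible by
$(2u+1)Q$. The quotient is a symmetric $U$ obeying (\ref{phi}). Since
$\phi$ is even, $p$ times the left side of (\ref{S}) equals $q$ times the
left side of (\ref{U}). As $p$ and $q$ are coprime, this defines $h$.

To count the points of a fibre of $\pi$, give $u$ the weight one, and give
the coefficients of $q,p,h$ the weights which make these polynomials
homogeneous. The part of top weight in $S$ is the even polynomial $S^0$
defined by $(r-s)S^0+\frac12u\,\partial_uS^0=cqh$. The part of top weight
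in $\phi$ is $pS^0$. The equation $pS^0=u^{2L}$ forces $p$ and $S^0$, and
then $q$ and $h$, to be monomials. So the top parts of the $L$ coefficients
of $\phi$, of weights $2,4,\dots,2L$, vanish together only at the origin.
The weighted B\'ezout theorem now applies, and the product of these weights
divided by the product of the weights of the coordinates is $d$. We have
obtained the following.

\begin{lemma}\label{count}
The map $\pi$ is finite and flat of degree $d$. Every fibre has $d$ points
counted with multiplicity. The admissible solutions of {\rm(\ref{B1}),
(\ref{B2})} are in bijection with the admissible points of
$\pi^{-1}(\phi)$.
\end{lemma}

We now show that, for the homogeneous chain, $\Lambda$ determines the point
of $Y$. By (\ref{phi}) and (\ref{Lam}),
\begin{align*}
&\begin{pmatrix}(u+r)(u+r-1)p(u-1)&(u-r)q(u-1)\\(u+r)p(u)&-q(u)\end{pmatrix}
\begin{pmatrix}S(u)&(u+1+r)S(u+1)\\U(u)&-(u+1-r)U(u+1)\end{pmatrix}\\
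&\qquad=\begin{pmatrix}-\Lambda(u)&*\\(u+s)\phi(u)&-\Lambda(u+1)
\end{pmatrix}.
\end{align*}
Taking determinants with the help of (\ref{W}) and (\ref{SU}), we get
\begin{equation}
\Lambda(u)\Lambda(u+1)\equiv
2c(u+r)(2u-1)(u+1)\phi(u+1)\,Q(u-1)h(u+1)\pmod{\phi(u)}.\label{fus}
\end{equation}
Let $\phi=u^{2L}$ and $r(1-s)\ne0$. The polynomial $Q(u-1)h(u+1)$ is monic
of degree $2L$, so it is fixed by $\Lambda$ through (\ref{fus}). Relation
(\ref{phi}) at $u=-1$ gives $\Lambda(0)=r(1-s)$. Multiplying (\ref{TQ}) by
$h(u+1)$ and reducing modulo $u^{2L}$, we see that $\Lambda$ also fixes
$Q(u)h(u+1)$.

Two points with the same $\Lambda$ therefore satisfy
$Q(u)\tilde Q(u-1)=\tilde Q(u)Q(u-1)$. If $\tilde Q-Q$ had the leading term
$\alpha u^k$ with $k<2N$, the coefficient of $u^{2N+k-1}$ would give
$(2N-k)\alpha=0$. So $Q$, $h$ and $\tau$ agree at the two points.

If $q$ is replaced by an even polynomial with leading term $\alpha u^{2k}$,
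the right side of (\ref{tq}) begins with
$(4r-4N-2+8k)\alpha u^{2N+2k+1}$. Hence $\tau$ fixes the degree of any
non-zero even solution of (\ref{tq}), and $\tilde q-q=0$. Finally
$\tilde p=p$ by (\ref{W}). We have divided only by integers, by monic
polynomials, and by $r$, $1-s$, $c$. The argument thus proves the next
statement.

\begin{lemma}\label{sep}
Two points of $\pi^{-1}(u^{2L})$ with the same $\Lambda$ coincide. This
holds for points with coordinates in any commutative $\mathbb Q$-algebra in
which $r$, $1-s$ and $r-s+k$, $0\le k\le L$, are invertible.
\end{lemma}

\section{Non-vanishing of the Bethe vectors}
In this section the $\theta_n$ are arbitrary and $(Q,q)$ is an admissible
solution. We will prove that $\Psi\ne0$.

\subsection{The nested vector}
For $M=0$ it is clear that $F\ne0$, so let $M>0$. We use Tsuchiya's formula
for the six-vertex model with a reflecting end.\cite{Ts} In the rational
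limit it says that, for $N=M$, the coefficient of $e_1^{\otimes M}$ in $F$
is
\begin{equation}
\pm\frac{\prod_a(2w_a+1)\prod_jK^{(1)}_{22}(\mu_j)\prod_{a,j}D_{aj}}
{\prod_{a<b}(w_a^2-w_b^2)\prod_{j<k}(\mu_j-\mu_k)(\mu_j+\mu_k+1)}
\det\Big(\frac1{D_{aj}}\Big),\label{Tsu}
\end{equation}
where $D_{aj}=(w_a^2-\mu_j^2)(w_a^2-(\mu_j+1)^2)$.

For $N>M$, the operator $\cC^{(1)}$ never lowers the number of $e_1$ on the
first $N-M$ sites. The coefficient of
$e_2^{\otimes(N-M)}\otimes e_1^{\otimes M}$ is therefore (\ref{Tsu}) for
the last $M$ sites, times $\pm\prod_{j\le N-M}q(\mu_j)$. The sites can be
reordered by the invertible matrices $R^{(1)}(\mu_j-\mu_k)$. Thus $F=0$
would make all $M\times M$ minors of $(1/D_{aj})$ vanish. There would then
be numbers $\gamma_a$, not all zero, such that
\[
\frac{f(u)}{q(u)}=\sum_{a=1}^M\frac{\gamma_a}{u^2-w_a^2}
\]
takes equal values at $\mu_j$ and $\mu_j+1$ for every $j$. Since $W(q,p)$
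vanishes at every $\mu_j$, so would $W(f,p)$. But $W(f,p)$ is a non-zero
polynomial in $y$ of degree less than $N$. Hence $F\ne0$.

\subsection{Auxiliary sites}
We add sites which do not change the vacuum eigenvalues, and show that the
Bethe vector of the enlarged chain is non-zero. Let $E_{ab}$ be the
generators of $gl(1|2)$. Let $X$ be the Kac module generated by an even
vector $\omega$ which is annihilated by all $E_{ab}$ except $E_{13}$ and
$E_{23}$. It has the basis
\[
\omega,\qquad\omega_\sigma=E_{\sigma3}\omega,\qquad
\omega_{12}=E_{13}E_{23}\omega.
\]
The vectors $\omega_1,\omega_2,\omega_{12}$ span a submodule $X'$, and
$X/X'$ is trivial. The operator
$\Gamma=\sum(-1)^{\epsilon_b}e_{ab}\otimes E_{ba}$, which equals $\Pi$ for
an ordinary site, acts by
\begin{gather}
\Gamma(e_3\otimes\omega)=0,\qquad
\Gamma(e_\sigma\otimes\omega)=e_3\otimes\omega_\sigma,\qquad
\Gamma(e_3\otimes\omega_\sigma)=-e_3\otimes\omega_\sigma,\nonumber\\
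\Gamma(e_\sigma\otimes\omega_\rho)
=-e_\rho\otimes\omega_\sigma+(\rho-\sigma)e_3\otimes\omega_{12},\qquad
\Gamma(e_\sigma\otimes\omega_{12})=-e_\sigma\otimes\omega_{12},
\label{Gam}\\
\Gamma(e_3\otimes\omega_{12})
=e_2\otimes\omega_1-e_1\otimes\omega_2-2e_3\otimes\omega_{12}.\nonumber
\end{gather}
So $\Gamma^2=-\Gamma$ and $(1-\Gamma/u)^{-1}=1+\Gamma/(u+1)$. Starting from
$\cT^{[0]}=\cT$, we attach copies of $X$ one at a time:
\begin{equation}
\cT^{[k]}(u)=\Big(1+\frac{\Gamma_k}{u-z_k}\Big)\cT^{[k-1]}(u)
\Big(1+\frac{\Gamma_k}{u+z_k+1}\Big).\label{dress}
\end{equation}
This is Sklyanin's dressing by the L operator $1+\Gamma/u$, so
$\cT^{[k]}$ obeys (\ref{RE}). The new vacuum
$\omega^{\otimes k}\otimes|0\rangle$ is the only state with electron number
$E_{11}+E_{22}=0$, and ${\cal A},{\cal B},{\cal D}$ do not raise this
number. Their action on the vacuum can thus be computed in the trivial
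quotients, and (\ref{vac}) is unchanged. The vector $\Psi^{[k]}$ defined by
(\ref{Psi}) therefore satisfies
$t^{[k]}(u)\Psi^{[k]}=\Lambda(u)\Psi^{[k]}$ with the same polynomial
$\Lambda$.

We claim that, for $k\le N$, the linear map
\[
G\mapsto\cC^{[k]}_{\sigma_1}(\mu_1)\cdots\cC^{[k]}_{\sigma_k}(\mu_k)
|0\rangle\,G^{\sigma_1\cdots\sigma_k}
\]
from $(\mathbb C^2)^{\otimes k}$ to rational functions of $z_1,\dots,z_k$
is injective. Take the residue at $z_k=\mu_k$. Only the last operator is
singular there. By (\ref{vac}) and (\ref{Gam}), its residue sends the
vacuum to
\[
\pm\frac{2\mu_k}{2\mu_k+1}\kappa_{\sigma_k}(\mu_k)\phi(\mu_k)\;
\omega_{\sigma_k}\otimes|0\rangle,
\]
and the coefficient is non-zero by (i). The other operators cannot lower
the electron number of the $k$-th copy of $X$. On the component where this
number stays equal to one, the outer factors in (\ref{dress}) reduce to
\[
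1-\frac1{\mu_j-\mu_k}\qquad\mbox{and}\qquad
1-\frac{P_{jk}}{\mu_j+\mu_k+1}.
\]
Both are invertible by (i). This component is thus the map for $k-1$
applied to an invertible transform of $G$, with the last index carried by
$\omega_\sigma$. The claim follows by induction. Since $F\neq0$, the vector
$\Psi^{[N]}$ is not identically zero.

\subsection{Removal of the auxiliary sites}
Suppose that $\Psi=0$, and let $k\ge1$ be the smallest index for which
$\Psi^{[k]}$ is not identically zero. The projection $X\to X/X'$ on the
$k$-th copy sends $\Psi^{[k]}$ to $\Psi^{[k-1]}=0$. So $\Psi^{[k]}$ lies in
$X'\otimes{\cal V}$, where ${\cal V}$ is the space of the other sites.
Since $\Lambda$ has no pole at $u=z\equiv z_k$, this vector is annihilated
by
\begin{equation}
Z=\mathop{\rm Res}_{u=z}t^{[k]}(u)
=\str_0K^+(z)\,\Gamma\,\cT^{[k-1]}(z)\Big(1+\frac\Gamma{2z+1}\Big).
\end{equation}
We show that, for large $z$, $Z$ is invertible on the weight space of
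$X'\otimes{\cal V}$ which contains $\Psi^{[k]}$.

Write $K(z)=zG^-+O(1)$ and $K^+(z)=zG^++O(1)$. In both cases
$G^+G^-=\diag(-1,1,-1)$. Let $\Gamma'$ be the operator $\Gamma$ for the
module ${\cal V}$. Then
\[
z^{-2L}\cT^{[k-1]}(z)=K(z)+\Gamma'G^-+G^-\Gamma'+O(1/z).
\]
Hence $z^{-2L-2}Z=-E_{11}+E_{22}-E_{33}+O(1/z)$, with the generators acting
on $X'$. The leading term has the eigenvalues $0,2,2$ on
$\omega_1,\omega_2,\omega_{12}$. It remains to find the term of order $z$
in the diagonal block of $z^{-2L}Z$ on $\omega_1\otimes{\cal V}$. There are
three contributions. Upper signs refer to case (a) and lower signs to
case (b).
\begin{itemize}
\item The term $K(z)$ gives $k_1^+k_1-k_3^+k_3=(2r-2s\pm1)z+O(1)$.
\item The diagonal block of $\Gamma$ on $\omega_1$ is $-e_{11}-e_{33}$. So
the terms with $\Gamma'$ give $2z(E_{11}+E_{33})|_{\cal V}=2mz$.
\item By (\ref{Gam}), the diagonal elements of $\Gamma G^-\Gamma$ on
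$e_a\otimes\omega_1$, $a=1,2,3$, are $G^-_1$, $G_1^--G_3^-$, $G_3^-$. So
the last factor of $Z$ gives $\frac z2\str_0G^+\Gamma G^-\Gamma=\mp z$.
\end{itemize}
The sum is $2cz$, and $c\ne0$. The off-diagonal blocks change the Schur
complement only by $O(1)$. Thus $Z$ is invertible for large $z$, which is a
contradiction. We have proved the following.

\begin{lemma}\label{nonzero}
Under condition {\rm(\ref{nr})}, the Bethe vector of every admissible
solution is non-zero.
\end{lemma}

Admissible points are dense in $Y$. Indeed, each requirement is Zariski
open, so it is enough to satisfy it somewhere. The maps from $Y$ to $q$, to
$Q$ and to $\phi$ are onto. (For $Q$ this follows as in Lemma~\ref{count},
since its part of top weight is $qp$.) This settles the conditions on $q$
alone and on $Q$ alone, and lets us assume that $\phi(u)$ and $\phi(u+1)$
are coprime. At a zero $w$ of $q$ we have
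$(2w+1)Q(w)=(w+r)q(w+1)p(w)$, which is generically non-zero. Relation
(\ref{QS}) then excludes a common zero of $Q$ and $\phi$.

So any point of $\pi^{-1}(u^{2L})$ is a limit of admissible points, along
which $\theta_n\to0$. By Lemma~\ref{nonzero} and continuity, the
homogeneous transfer matrix satisfies
\begin{equation}
\det\big(t(u)-\Lambda(u)\big)=0\qquad
\mbox{at every point of }\pi^{-1}(u^{2L}).\label{det}
\end{equation}
This holds in both cases (a) and (b), whether or not the point is
admissible.

\section{Completeness of the algebraic Bethe ansatz}
Now let $\phi=u^{2L}$, and take $r,s$ real and algebraically independent
over $\mathbb Q$. We fix a point of $\pi^{-1}(u^{2L})$ and prove that it is
admissible.

\subsection{Poles in the boundary parameters}
The coordinates of the point and the zeros of its polynomials generate a
finite extension of $\mathbb Q(r,s)$. We can embed this field in the
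algebraic functions of a complex variable $s$, keeping $r$ at its real
value. We can also embed it in the algebraic functions of $r$, keeping $s$.
We refer to these choices as varying $s$ and varying $r$. All algebraic
equalities and inequalities, including (\ref{det}), are preserved.

A point of the compact Riemann surface of these functions will be called a
place. It defines a non-archimedean absolute value, with $|f|>1$ exactly
when $f$ has a pole there. For $f(u)=\sum f_ku^k$ put
$\|f\|_\varrho=\max|f_k|\varrho^k$ and $\|f\|=\|f\|_1$. These norms are
multiplicative. A monic polynomial has $\|f\|\ge1$, with equality exactly
when its zeros are bounded. If $|r|\le1$, then
\begin{equation}
\|Q\|=\|q\|\,\|p\|,\label{Qqp}
\end{equation}
because $W$ of two non-zero polynomials is non-zero for every value of $r$.

At a finite place, where $|r|,|s|\le1$, we claim that
\begin{equation}
\|p\|=\|S\|=1,\qquad\|q\|\,\|U\|\le1,\qquad|c|\,\|Q\|\,\|h\|\le1.
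\label{fin}
\end{equation}
Suppose that the largest zero of $pS$ has absolute value $\varrho>1$. Then
$\|pS\|_\varrho=\varrho^{2L}$. The even and odd parts of a symmetric
polynomial $f$ obey $\|f_e\|_\varrho=\|f\|_\varrho$ and
$\|uf_o\|_\varrho\le\|f\|_\varrho$. The even part of (\ref{phi}) is
$qU_e=p(rS_e+uS_o)-s\phi$, so $\|qU\|_\varrho\le\varrho^{2L}$. Now
(\ref{phi}) gives $\|pS-u^{2L}\|_\varrho\le\varrho^{2L-1}$. Then $pS$ has
no zero of absolute value $\varrho$, a contradiction. This proves the first
part of (\ref{fin}). The other two follow from (\ref{phi}), (\ref{S}) and
(\ref{Qqp}).

At infinity we use (\ref{det}). Since $t(u)$ has degree at most one in the
varying parameter, $\|\Lambda\|\le|s|$ at $s=\infty$ and
$\|\Lambda\|\le|r|$ at $r=\infty$. We solve (\ref{fus}) for
$Q(u-1)h(u+1)$, which involves a division by $c(u+r)$, and obtain
\begin{equation}
\|Q\|\le|s|\quad\mbox{at }s=\infty,\qquad\qquad
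\|Q\|=1\quad\mbox{at }r=\infty.\label{inf}
\end{equation}

Thus $Q$ and $q$ have poles only over $c=0$ and over infinity, and both are
{\em real} values of the varying parameter. Consider a place over $c=0$,
with $\zeta=c$, or over $s=\infty$, with $\zeta=1/s$. By
(\ref{Qqp})--(\ref{inf}),
\begin{equation}
\|q\|\le\|Q\|\le|\zeta|^{-1}.\label{simple}
\end{equation}
A priori the coefficients are Laurent series in a fractional power of
$\zeta$. But for real $u$ the operator $t(u)$, or $\zeta t(u)$ at infinity,
has the form $A+\zeta B$ with Hermitian $A$ and $B$. By Rellich's
theorem,\cite{Ka} all eigenvalues of such a family are power series in
$\zeta$. So by (\ref{det}) the coefficients of $\Lambda$ contain no
fractional powers. A change of branch of the root of $\zeta$ gives a point
with the same $\Lambda$, which is the same point by Lemma~\ref{sep}. Hence
the coefficients of $Q$ and $q$ are Laurent series in $\zeta$ itself.

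By (\ref{simple}) these coefficients have at most simple poles. If a monic
polynomial with such coefficients has $k$ unbounded zeros, its Newton
polygon shows that they are asymptotic to the $k$ different solutions of
$u^k={\rm const}/\zeta$. We arrive at the key fact.

\begin{lemma}\label{apart}
Take two zeros of $Q$, or two zeros of $q$, whose difference is a constant.
A repeated zero counts as two. Then these zeros have no pole at any finite
place, nor at $s=\infty$.
\end{lemma}

\subsection{The charge roots}
Here we vary $s$. We first show that $Q$ has no constant zero. If
$Q=(u-\mu)(u+\mu+1)Q_1$ with constant $\mu$, then (\ref{bd}) gives
\[
c\,h(s)Q_1(-s)=\frac{(r-s)(s-1)^{2L}}{(s+\mu)(s-\mu-1)}.
\]
By (\ref{fin}) the left side has no pole at finite $s$. So both $-\mu$ and
$\mu+1$ belong to $\{r,1\}$. This is impossible, since their sum is $1$ and
$r$ is irrational. In particular $Q(0)\ne0$ and $Q(-r)\ne0$. Also
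$Q(-s)\ne0$ by (\ref{bd}).

A repeated zero of $Q$, or a common zero of $Q(u)$ and $Q(u+1)$, has no
poles by Lemma~\ref{apart}. It would be constant, so there is none.

Let $w$ be a common zero of $Q$ and $q$. Relation (\ref{QS}) gives
$(w+s)w^{2L}q(w+1)=0$, and so $q(w+1)=0$. By Lemma~\ref{apart} applied to
$q$, the zero $w$ is constant, which is again impossible. Condition (i) is
proved.

\subsection{The spin roots}
Now we vary $r$. By (\ref{bd}), $q(\pm r)\ne0$. If $q=(u^2-w^2)q_1$ with
constant $w$, then
\[
q_1(r)U(-r)=\frac{(r-s)r^{2L}}{r^2-w^2}
\]
has no pole at finite $r$ by (\ref{fin}). So the only possible constant
zero of $q$ is $w=0$. By (\ref{W}), a common zero of $q(u)$ and $q(u+1)$ is
a zero of $(2u+1)Q$. It cannot be $-\frac12$, and it cannot be a zero of
$Q$, so there is none. It remains to exclude repeated zeros.

A repeated zero $w$ has no pole at finite $r$, by Lemma~\ref{apart}.
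Suppose that $|w|>1$ at a place over $r=\infty$. By (\ref{tq}), $q$ divides
\begin{equation}
b_1(u)\frac{q(u+1)-q(u-1)}2+b_2(u)\frac{q(u+1)-2q(u)+q(u-1)}2,
\label{diff}
\end{equation}
where
\[
b_1=u(a_++a_-)-r(a_+-a_-),\qquad b_2=r(a_++a_-)-u(a_+-a_-).
\]
By (\ref{inf}) the polynomials $a_\pm$ have bounded coefficients. Their sum
begins with $4u^{2N+1}$ and their difference has degree $2N$. Put $u=wv$
and normalize $q(wv)$ to norm one. Its value $\bar q(v)$ at the place is a
non-zero polynomial with a zero of some order $k\ge2$ at $v=1$. After a
suitable rescaling, the value of (\ref{diff}) at the place is
\[
\begin{cases}
2v^{2N+1}\bar q''+(\mbox{polynomial})\cdot\bar q'&\mbox{if }|r|\ge|w|^2,\\
4v^{2N+2}\bar q'&\mbox{if }|r|<|w|^2.
\end{cases}
\]
It must be divisible by $\bar q$, since the norm is multiplicative. But its
order at $v=1$ is $k-2$ or $k-1$. So a repeated zero has no pole at all. It
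is constant, and therefore equal to zero.

Finally we show that $q(0)\ne0$. If $q(0)=0$, then (\ref{Lam}) gives
$\Lambda(1)=-r(r+1)p(0)S(1)$, which vanishes at $r=-1$ by (\ref{fin}). By
(\ref{det}), the operator $t(1)$ of case (b) is then singular at $r=-1$ for
our transcendental $s$, and hence for every $s$. Take $s=-\frac12$. Then
$K(1)=\diag(-2,0,0)$ and $(-1)^{\epsilon_a}k_a^+(1)=-\frac12$ for all $a$.
With the Hilbert space norm, this gives
\begin{equation}
\langle\psi|t(1)|\psi\rangle=\sum_{a=1}^3\|\hat T_{1a}(1)\psi\|^2.
\end{equation}
It is enough to show that the common kernel ${\cal N}$ of the three
operators $\hat T_{1a}(1)$ is zero.

Multiply the relation
\[
R_{00'}(v-1)\hat T_0(v)\hat T_{0'}(1)
=\hat T_{0'}(1)\hat T_0(v)R_{00'}(v-1)
\]
from the left by the covector dual to $e_1\otimes e_1$, which is an
eigenvector of $R$. It follows that
$\hat T_{1b}(v){\cal N}\subset{\cal N}$. The space ${\cal N}$ is graded by
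the number of up spins. Choose $0\ne\psi\in{\cal N}$ with the smallest such
number. Since $\hat T_{13}$ lowers it, $\hat T_{13}(v)\psi=0$ for all $v$.

Suppose that $\psi$ contains up spins, and let $j$ be the first site at
which one occurs. Then
\[
\hat T_{13}(v)\psi=v^{j-1}[R_{0j}(v)\cdots R_{0L}(v)]_{13}\,\psi.
\]
At $v=0$ the bracket is a cyclic shift which picks out the component of
$\psi$ with $e_1$ at site $j$. So the right side is not identically zero.
Hence $\psi$ has no up spins. But then $\hat T_{11}(1)\psi=\psi$, contrary
to $\psi\in{\cal N}$.

Thus ${\cal N}=0$ and $q(0)\ne0$. Condition (ii) is proved, and every point
of $\pi^{-1}(u^{2L})$ is admissible.

\subsection{Counting of the states}
We next prove that every point $\eta_0$ of this fibre has multiplicity one.
The use of self-adjointness for this purpose goes back to
Ref.~\citen{MTV}. Consider the scheme of pairs $(\eta,\theta)$, with
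$\eta\in Y$, defined by $\pi(\eta)=\prod_n(u^2-\theta_n^2)$. By
Lemma~\ref{count} it is finite and flat over the space of $\theta$. Its
generic fibre consists of $d$ distinct points, so the scheme is reduced.

Near $\eta_0$ the roots, and hence $\Psi$, are holomorphic. The function
$(t(u)-\Lambda(u))\Psi$ vanishes at the points of the scheme near
$(\eta_0,0)$. It therefore lies in the ideal of the defining equations.

Let $\xi$ be a tangent vector at $\eta_0$ with $d\pi(\xi)=0$. Put
$\theta=0$ and $\eta=\eta_0+\varepsilon\xi$, and write
$\Psi=\Psi_0+\varepsilon\Psi_1+\cdots$ and
$\Lambda=\Lambda_0+\varepsilon\Lambda_1+\cdots$. The defining equations
hold modulo $\varepsilon^2$, so
\begin{equation}
(t(u)-\Lambda_0(u))\Psi_0=0,\qquad
(t(u)-\Lambda_0(u))\Psi_1=\Lambda_1(u)\Psi_0.
\end{equation}
For real $u$ the operator $t(u)$ is Hermitian, and $\Psi_0\ne0$ by
Lemma~\ref{nonzero}. The scalar product with $\Psi_0$ gives $\Lambda_1=0$.
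Lemma~\ref{sep}, over $\mathbb C[\varepsilon]/(\varepsilon^2)$, now gives
$\xi=0$. So the fibre consists of $d$ distinct points, all admissible.

The pairs $(r,s)\in\mathbb C^2$ which obey (\ref{nr}) and have this
property form a constructible set defined over $\mathbb Q$. It contains an
algebraically independent pair, so it contains the complement of a curve
defined over $\mathbb Q$. We take the union of these curves over all
sectors, and add the lines $r=0$ and $s=1$. Outside this union,
Lemmas~\ref{count}, \ref{sep} and \ref{nonzero} give exactly $d$ admissible
solutions, with non-zero Bethe vectors and different eigenvalues. These
vectors are linearly independent. We have reached the main result.

\begin{theorem}
For every $L\ge1$ there is a non-zero polynomial
$\Delta_L\in\mathbb Z[r,s]$ with the following property. Let $r,s$ be
complex numbers with $\Delta_L(r,s)\ne0$, and consider the homogeneous
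chain in case {\rm(a)} or {\rm(b)}. For all $0\le M\le N\le L$, the Bethe
ansatz equations {\rm(\ref{B1}), (\ref{B2})} have exactly
\[
\frac{L!}{M!\,(N-M)!\,(L-N)!}
\]
admissible solutions, and their eigenvalues $\Lambda(u)$ are pairwise
different. The $3^L$ Bethe vectors {\rm(\ref{Psi})} obtained from all
sectors form a basis of eigenvectors of $t(u)$.
\end{theorem}

For real $r,s$ this basis is orthogonal, by Hermiticity. Differentiating
(\ref{TQ}) at $u=0$, we find the whole spectrum of (\ref{H}), with
multiplicities:
\begin{equation}
{\cal E}=1-L+\frac1{s-1}-\sum_{j=1}^N\frac1{\mu_j(\mu_j+1)}.
\end{equation}

\section{Summary and discussions}
We have shown that the nested Bethe vectors of Ref.~\citen{FHS} diagonalize
the homogeneous chain completely when the two K matrices are of different
types and their parameters are generic. The functional relations gave the
number of solutions with multiplicity. Auxiliary Kac modules showed that
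admissible solutions give non-zero vectors. The dependence on the boundary
parameters then excluded repeated and singular roots, and Hermiticity
removed the multiplicities.

Some exceptional curve is unavoidable, even under (\ref{nr}). Take $L=N=2$
and $M=1$, and let $r-s-2rs+s^2=0$. The point $q=p=u^2$, $h=1$ has
$S=y+1-s$, $U=cy+r(1-s)$ and $\phi=u^4$. Its charge polynomial
$Q=u^2(u+1)^2$ is not admissible. By Lemma~\ref{count}, this
two-dimensional sector then has at most one admissible solution. We have
not determined $\Delta_L$ explicitly.

The theorem does not cover the pairs $\{K_I^+,K_I\}$ and
$\{K_{II}^+,K_{II}\}$. They keep an $su(2)$ or a $gl(1|1)$ symmetry, so the
Bethe vectors have to be supplemented by their descendants. For each of
them only one of the two identities (\ref{bd}) has a direct analogue, and
we have not been able to exclude constant roots at the other level of the
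nesting.

The pole argument of section V rests on Hermiticity and on the linear
dependence of the transfer matrix on each boundary parameter. Many open
chains share these properties, and it would be interesting to apply the
argument to the FBF and BFF gradings and to higher rank.

\end{document}
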